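\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}
\title{Choiceless cardinals and the continuum hypothesis\\ at odd levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\theta_\alpha\) be the least ordinal onto which no element of \(V_\alpha\) can be mapped.
We prove in ZF that if \(\epsilon\) is even and \(V_{\epsilon+1}\) admits a nontrivial elementary
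embedding into itself, then \(\theta_\epsilon\) is a limit cardinal and \(\theta_{\epsilon+1}\) is its successor.
This answers a question of Goldberg and establishes the second half of a conjecture of his.
The hypothesis is sharp: relative to \(I_0\), it is consistent that \(V_{\lambda+2}\) admits such an
embedding although \(P(\lambda^+)\) maps onto \(\theta_{\lambda+2}^+\).
\end{abstract}

\section{Introduction}
We work in ZF. The notation \(Y\leq^* Z\) means that \(Y\) is the range of a partial function on \(Z\),
and the \textit{Lindenbaum number} \(\aleph^*(Z)\) is the least ordinal \(\eta\) such that \(\eta\nleq^* Z\).
As in \cite{Continuum}, set
\[\theta_\alpha = \sup_{x\in V_\alpha}\aleph^*(x)\]
so that \(\theta_{\alpha+1} = \aleph^*(V_\alpha)\). In ZFC, the generalized continuum hypothesis says exactly that
\(\theta_{\alpha+1} = \theta_\alpha^+\) for every infinite \(\alpha\).
A cardinal \(\theta\) is a \textit{strong limit} if \(\theta\nleq^* P(\eta)\) whenever \(\eta<\theta\).
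The \textit{even} ordinals are those of the form \(\gamma+2n\) with \(\gamma\) a limit ordinal and \(n<\omega\).

Goldberg \cite{Continuum} proved that if there is a nontrivial elementary embedding of the universe into itself,
then for all sufficiently large even \(\epsilon\), the cardinal \(\theta_\epsilon\) is a strong limit and
\(\theta_{\epsilon+1}\leq^* P(\theta_\epsilon)\). He also showed that a nontrivial elementary
\(j : V_{\epsilon+1}\to V_{\epsilon+1}\) leaves room for fewer than \(\crit(j)\) regular cardinals between
\(\theta_\epsilon\) and \(\theta_{\epsilon+1}\). Neither result says how many cardinals lie in this interval, and the first
question of \cite{Continuum} asks whether it eventually contains none. Our main theorem gives a positive answer,
level by level, from an embedding of the level in question.

\begin{thm*}
Suppose \(\epsilon\) is even and there is a nontrivial elementary embedding from \(V_{\epsilon+1}\) to itself. Then:
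\begin{enumerate}
\item[\textnormal{(1)}] \(\theta_\epsilon\) is a limit cardinal.
\item[\textnormal{(2)}] \(\theta_{\epsilon+1} = \theta_\epsilon^+\).
\end{enumerate}
\end{thm*}

The two clauses are proved as Corollary \ref{cor:limit} and Theorem \ref{thm:odd}.
Since \(\theta^+\leq^* P(\theta)\) for every infinite cardinal \(\theta\), clause (2) contains Goldberg's theorem on
the odd levels. It replaces his bound by the least possible one, and it needs neither a global hypothesis nor
a threshold above which \(\epsilon\) must lie.

A cardinal \(\lambda\) is \textit{rank Berkeley} if every \(V_\beta\) with \(\beta\geq\lambda\) has elementary embeddings into
itself with critical points cofinal in \(\lambda\). The supremum of the critical sequence of a nontrivial elementary
\(j : V\to V\) is such a cardinal (Schlutzenberg, Woodin; see \cite{Continuum}).

\begin{cor}
Suppose \(\lambda\) is rank Berkeley and \(\alpha\geq\lambda\). If \(\alpha\) is even, then \(\theta_\alpha\) is a limit
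cardinal. If \(\alpha\) is odd, then \(\theta_\alpha = \theta_{\alpha-1}^+\).\qed
\end{cor}

Combining this with \cite{Continuum}, for all sufficiently large even \(\epsilon\), the cardinal \(\theta_\epsilon\) is a strong limit
and \(\theta_{\epsilon+1}\) is its successor. This is the pattern that the Axiom of Determinacy produces at
\(\omega+2\) and \(\omega+3\).

In \cite{Even}, Goldberg conjectured that the same pattern follows from the hypothesis of our main theorem.
Clause (2) is the second half of that conjecture. We do not prove the first half, that \(\theta_\epsilon\) is a
\textit{strong} limit. Toward it we have clause (1), together with the bound
\(\aleph^*(P(\eta))\leq\theta_\epsilon^+\) for \(\eta<\theta_\epsilon\), which follows from clause (2) and misses the conjectured
bound by one cardinal.

Our second theorem shows that both halves of the conjecture fail if the embedding is moved down by one rank.
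Recall that \(I_0\) asserts the existence of an elementary embedding of some \(L(V_{\lambda+1})\) into itself with critical point
below \(\lambda\).

\begin{thm}\label{thm:optimal}
If \(\textnormal{ZFC}+I_0\) is consistent, then so is \textnormal{ZF} together with the existence of a limit ordinal \(\lambda\) such that
there is a nontrivial elementary embedding from \(V_{\lambda+2}\) to itself, \(\lambda^+<\theta_{\lambda+2}\), and
\(\theta_{\lambda+2}^+\leq^* P(\lambda^+)\). In particular, \(\theta_{\lambda+2}\) is not a strong limit and
\(\theta_{\lambda+3}>\theta_{\lambda+2}^+\).
\end{thm}

This gives a negative answer to the question from \cite{Continuum} of whether an elementary embedding of \(V_{\lambda+2}\)
suffices to make \(\theta_{\lambda+2}\) a strong limit.\footnote{The introduction of the earlier preprint \cite{Even} states that an elementary
\(j : V_{\epsilon+2}\to V_{\epsilon+2}\) excludes a surjection from \(P(\theta_{\epsilon+1}^{+\lambda})\) onto \(\theta_{\epsilon+2}\),
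where \(\lambda\) is the supremum of the critical sequence of \(j\). By Theorem \ref{thm:optimal}, that statement needs a stronger hypothesis,
provided \(I_0\) is consistent.}

\section{Background: definability of embeddings}\label{section:background}
If \(\gamma\) is a limit ordinal, then ZF proves that \(\theta_{\gamma+1} = \theta_\gamma^+\) \cite[\S2]{Continuum}.
Moreover \(\theta_\gamma\) is a limit cardinal, because the cardinals \(\theta_\alpha\) are strictly increasing.
So it suffices to prove the main theorem for even ordinals of the form \(\epsilon+2\).

Until the end of Section \ref{section:odd}, we fix an even ordinal \(\epsilon\) and a nontrivial elementary embedding
\(j : V_{\epsilon+3}\to V_{\epsilon+3}\), and we put
\[X = V_{\epsilon+1}\qquad \Theta = \theta_{\epsilon+2} = \aleph^*(X)\]
A set \(Y\) is \textit{small} if \(Y\leq^* X\). A flat pairing function lets us treat relations on \(X\) as subsets of \(X\), and
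it shows that a product of two small sets is small.

Let \(\HH_{\alpha+1}\) be the union of the transitive sets \(M\leq^* V_\alpha\), and write \(\HH\) for \(\HH_{\epsilon+3}\).
This structure is closed under subsets, contains \(\HH_{\epsilon+2}\) as an element, and has height \(\theta_{\epsilon+3}\).
Its elements are coded by wellfounded relations in \(V_{\epsilon+3}\), so every elementary embedding of \(V_{\epsilon+3}\)
extends uniquely to an elementary embedding of \(\HH\) (see \cite{Even}). We use the same letter for both.
Such an embedding fixes \(\epsilon\), \(X\), and \(\Theta\). If it is nontrivial, its critical point is less than \(\epsilon\).

\begin{thm}[Goldberg, Schlutzenberg \cite{Periodicity}]\label{thm:GS}
If \(\gamma\) is even, then each elementary \(k : V_{\gamma+1}\to V_{\gamma+1}\) is definable over \(V_{\gamma+1}\)
from the parameter \(k[V_\gamma]\), by a formula that does not depend on \(k\).\qed
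\end{thm}

Let \(\EE\) be the set of all elementary embeddings from \(X\) to itself. By Theorem \ref{thm:GS}, \(\EE\) is small and belongs to \(L(X)\).
If \(\ell\) is an elementary embedding of \(\HH\), we write \(\bar\ell\) for \(\ell\rest X\). Then \(\bar\ell\in\EE = \ell(\EE)\), and
\begin{equation}\label{eq:pullback}
B = \bar\ell^{\,-1}[\ell(B)]\quad\text{for all }B\subseteq X
\end{equation}
Every element of \(\HH_{\epsilon+2}\) is coded by a subset of \(X\). By \eqref{eq:pullback}, it is therefore definable over
\(\HH\) from \(\bar\ell\) and a parameter in \(\ell[\HH]\).

We need two standard facts about constructibility over \(X\). Suppose \(F\) is a subset of an element of \(L(X)\), let
\(K = L(X)[F]\), and let \(\theta = \aleph^*(X)^K\).
\begin{itemize}
\item In \(K\), every function from a small set into \(\theta\) is bounded. In particular, \(\theta\) is regular in \(K\).
\item If \(F\subseteq X\), then \((\HH_{\epsilon+2})^K = L_\theta(X,F)\). Here \(L_1(X,F)\) consists of the subsets of \(X\) definable
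over \((X,\in,F)\) from parameters, and the hierarchy continues as usual.
\end{itemize}
The first holds because every set in \(K\) is definable there from \(F\), an ordinal, and an element of \(X\). The second is condensation.
We also use the following consequence of the coding lemma, which Woodin \cite{SEM2} proved under \(I_0\) and Goldberg extended to all even ordinals.

\begin{thm}[{\cite[\S4]{Continuum}}]\label{thm:coding}
Suppose there is a nontrivial elementary embedding from \(V_{\epsilon+2}\) to itself. Let \(B\subseteq X\) and \(M = L(X,B)\).
Then for each \(\eta<\aleph^*(X)^M\), there is in \(M\) a surjection from \(X\) onto \(P(\eta)\cap M\).\qed
\end{thm}

The last ingredient is a form of Goldberg's undefinability theorem \cite[\S3]{Continuum}. We include a short direct proof.

\begin{thm}[Goldberg]\label{thm:undefinable}
The function \(j\rest\Theta\) is not definable over \(\HH\) from parameters in \(\HH_{\epsilon+2}\cup j[\HH]\).
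\end{thm}
\begin{proof}
Otherwise there are a formula \(\chi\) and a set \(p\in\HH\) such that for \(\alpha,\alpha'<\Theta\), we have \(j(\alpha) = \alpha'\) if and only if
\(\HH\vDash\chi(\alpha,\alpha',\bar j,j(p))\). Let
\[F = \{(k,\alpha,\alpha')\in\EE\times\Theta\times\Theta : \HH\vDash\chi(\alpha,\alpha',k,p)\}\]
The section of \(j(F)\) at \(\bar j\) is then \(j\rest\Theta\). Let \(K = L(X)[F]\) and \(\theta = \aleph^*(X)^K\), so that
\(\epsilon<\theta\leq\Theta\).

For \(\alpha<\theta\), let \(G(\alpha)\) be the strict supremum of those \(\alpha'<\theta\) such that for some \(k\in\EE\),
\(\alpha'\) is the only ordinal with \((k,\alpha,\alpha')\in F\). Then \(G\in K\), and \(G(\alpha)<\theta\) since \(\EE\) is small in \(K\).
Considering \(k = \bar j\) in the definition of \(j(G)\), we see that
\[j(\alpha)<j(G)(\alpha)\quad\text{for all }\alpha<\theta\]

As \(\theta\) is regular in \(K\), the ordinals below \(\theta\) that are closed under \(G\) have a continuous increasing enumeration
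\(c : \theta\to\theta\). Let \(\kappa = \crit(j)\). Then
\[c(\kappa)\leq\sup_{\xi<\kappa}j(c(\xi)) = j(c)(\kappa)<j(c)(\kappa+1)\]
Since \(j(c)(\kappa+1)\) is closed under \(j(G)\), it follows that \(j(c(\kappa))<j(c)(\kappa+1)\).
But \(j(c(\kappa)) = j(c)(j(\kappa))\) and \(j(\kappa)>\kappa+1\), a contradiction.
\end{proof}

Here is the plan of the proof. Let \(f\) be a function from \(P(X)\) onto an ordinal. Each \(B\subseteq X\) has only a small set of
preimages under elements of \(\EE\), so \(f\) takes fewer than \(\Theta\) values on them. Counting these values divides \(P(X)\)
into \(\Theta\) layers. We show in Section \ref{section:odd} that \(j(f)\) takes fewer than \(\Theta\) values on each layer of \(f\).
The reason is that otherwise every ordinal below \(\Theta\) would lie in the \(j\)-image of a set of some fixed size \(\beta<\Theta\).

Sections \ref{section:iterates} and \ref{section:even} rule out this possibility. If it occurred, then \(j\rest\Theta\) would be
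determined by the ultrafilters on \(\beta\) derived from \(j\). In \cite{Continuum}, such ultrafilters are coded using a wellordering
theorem that requires global hypotheses. We will instead code only their effect on the ordinals. This can be done locally, and it is enough to
contradict Theorem \ref{thm:undefinable}.

\section{Ultrafilters and the iterates of an embedding}\label{section:iterates}
By Theorem \ref{thm:GS} for \(\gamma = \epsilon+2\), an elementary embedding \(\ell\) of \(\HH\) is uniformly definable over \(\HH\) from
\(\ell\rest V_{\epsilon+2}\), which is an element of \(\HH\). For each \(n\), the assertion that this definition yields a \(\Sigma_n\)-elementary
embedding is first order. So if \(k\) is another elementary embedding of \(\HH\), then \(k(\ell\rest V_{\epsilon+2})\) is the restriction of a unique
elementary embedding of \(\HH\), which we denote by \(k\cdot\ell\). By elementarity, this operation is left distributive.

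Let \(j_0 = j\) and \(j_{n+1} = j\cdot j_n\). These embeddings are nontrivial, and by induction on \(m\), left distributivity gives
\(j_m\cdot j_n = j_{n+1}\) whenever \(m\leq n\). The next lemma is known (compare \cite{Iterates}).

\begin{lma}\label{lma:fixed}
Each ordinal in \(\HH\) is fixed by all but finitely many of the \(j_n\).
\end{lma}
\begin{proof}
Suppose \(\alpha\) is the least ordinal moved by infinitely many \(j_n\). This description defines \(\alpha\) in \(\HH\) from the sequence
\(\langle j_n\rest V_{\epsilon+2} : n<\omega\rangle\). The image of this sequence under \(j_m\) agrees from its \(m\)-th term on with
\(\langle j_{n+1}\rest V_{\epsilon+2} : n<\omega\rangle\), so it defines the same ordinal. Hence \(j_m(\alpha) = \alpha\) for every \(m\), which is absurd.
\end{proof}

For \(\beta<\Theta\) and \(a<j(\beta)\), the \textit{ultrafilter on \(\beta\) derived from \(j\) using \(a\)} is
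\[E_a = \{A\subseteq\beta : a\in j(A)\}\]
It belongs to \(\HH\), since \(P(\beta)\leq^* P(X)\). The idea of the following proof is Goldberg's: an embedding that fixes the Ketonen rank of
an ultrafilter has a large set of fixed points \cite{Measurable}. We do not know that Ketonen ranks are available in \(\HH\), so we use
a substitute computed in an inner model.

\begin{lma}\label{lma:stable}
Suppose \(\beta<\Theta\) and \(a<j(\beta)\). Then \(j_n[\beta]\in j_n(E_a)\) for all but finitely many \(n\).
\end{lma}
\begin{proof}
We first build an inner model that is invariant under the \(j_n\).
Let \(B_\emptyset\subseteq X\) code a prewellorder of length \(\beta\) on a subset of \(X\). For \(s\in\omega^{<\omega}\), define recursively
\(B_{\langle n\rangle^\frown s} = j_n(B_s)\), and let \(B = \{(s,x) : x\in B_s\}\).
Then
\[j_n(B) = \{(s,x) : x\in B_{\langle n\rangle^\frown s}\}\]
is definable over \((X,\in,B)\). Conversely, \(B\) is definable over \((X,\in,j_n(B))\) from a parameter, by \eqref{eq:pullback} and Theorem \ref{thm:GS}.
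So writing \(M = L(X,B)\) and \(M_\alpha = L_\alpha(X,B)\), we have
\[j_n(M_\alpha) = M_{j_n(\alpha)}\quad\text{for }1\leq\alpha<\theta_{\epsilon+3}\]

Let \(\theta = \aleph^*(X)^M\), so that \(\beta<\theta\leq\Theta\). By Theorem \ref{thm:coding}, there are an ordinal \(\alpha\) with \(1\leq\alpha<\theta\) and
a surjection \(\psi : X\to P(\beta)\cap M\) in \(M_\alpha\). Let \(\mathcal F\) be the set of functions from \(\beta\) to \(\theta\) that belong to \(M\).
These functions are bounded, so \(\mathcal F\subseteq M_\theta\).

Next we define the rank. If \(W\) is an ultrafilter of the Boolean algebra \(P(\beta)\cap M\) and \(g,g'\in\mathcal F\), write \(g<_W g'\) if
\(\{\zeta : g(\zeta)<g'(\zeta)\}\in W\). When \(<_W\) is wellfounded, let \(|g|_W\) be the rank of \(g\).
Let \(\mathcal W\) be the set of such ultrafilters \(W\in M_{\alpha+\omega}\) for which \(<_W\) is wellfounded and all ranks are less than \(\theta\).
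Then \(\mathcal W\) belongs to \(M\) and is small there. Working in \(M\), define \(h : \beta\to\theta\) by the recursion
\[h(\zeta) = \sup\{|h|_W+1 : W\in\mathcal W\text{ and }\{\xi : \xi<\zeta\}\in W\}\]
This makes sense because for the relevant \(W\), the rank \(|h|_W\) depends only on \(h\rest\zeta\), which we may extend by zeros to an element of \(\mathcal F\).
The supremum is less than \(\theta\) because \(\mathcal W\) is small in \(M\). Thus \(h\in\mathcal F\). Note that \(\mathcal F\) and \(h\) are
definable in \(\HH\) from \(\beta\), \(M_\theta\), and \(M_{\alpha+\omega}\).

Let \(U = E_a\cap M_\theta\), an ultrafilter of \(P(\beta)\cap M\). The map \(g\mapsto j(g)(a)\) sends \(<_U\) into the order of \(\Theta\).
So \(<_U\) is wellfounded and \(\rho = |h|_U\) is less than \(\Theta\). By Lemma \ref{lma:fixed}, all but finitely many \(j_n\) fix \(\beta\), \(\alpha\),
\(\theta\), and \(\rho\). Let \(\ell\) be such a \(j_n\). Then \(\ell\) fixes \(M_\alpha\), \(M_{\alpha+\omega}\), \(M_\theta\), \(\mathcal F\), and \(h\).
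Consequently \(\ell(U)\) is an ultrafilter of \(P(\beta)\cap M\), the order \(<_{\ell(U)}\) is wellfounded, and
\[|h|_{\ell(U)} = \rho\]

For \(\zeta<\beta\), let \(D_\zeta = \{A\in P(\beta)\cap M : \zeta\in\ell(A)\}\). Then \(\psi(x)\in D_\zeta\) if and only if
\(\zeta\in\ell(\psi)(\bar\ell(x))\). Since \(\psi\) and \(\ell(\psi)\) belong to \(M_\alpha\) and \(\bar\ell\) is definable over \(X\),
the sequence \(\langle D_\zeta : \zeta<\beta\rangle\) belongs to \(M_{\alpha+\omega}\). The map \(g\mapsto\ell(g)(\zeta)\) sends \(<_{D_\zeta}\) into the order of \(\theta\),
so \(D_\zeta\in\mathcal W\). Hence for each \(g\in\mathcal F\), the function
\[g^*(\zeta) = |g|_{D_\zeta}\]
belongs to \(\mathcal F\). Suppose \(g<_U g'\), and let \(A = \{\xi : g(\xi)<g'(\xi)\}\). Then \(\ell(A)\in\ell(U)\), and for every \(\zeta\in\ell(A)\), we have
\(A\in D_\zeta\) and so \(g^*(\zeta)<g'^*(\zeta)\). Thus \(g^*<_{\ell(U)}g'^*\). By induction on rank, \(|g|_U\leq|g^*|_{\ell(U)}\) for all \(g\in\mathcal F\).

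Finally, let \(Z = \{\zeta<\beta : \zeta<\ell(\zeta)\}\). An ordinal \(\zeta<\beta\) belongs to \(Z\) exactly when \(\{\xi : \xi<\zeta\}\in D_\zeta\).
So \(Z\in M\), and \(h^*(\zeta)<h(\zeta)\) for all \(\zeta\in Z\). If \(Z\) were in \(\ell(U)\), we would have
\[\rho = |h|_U\leq|h^*|_{\ell(U)}<|h|_{\ell(U)} = \rho\]
Therefore \(\beta\setminus Z\in\ell(U)\subseteq\ell(E_a)\). As \(\beta\setminus Z\subseteq\ell[\beta]\), we conclude that \(\ell[\beta]\in\ell(E_a)\).
\end{proof}

\section{The even levels}\label{section:even}
Let \(\langle\cdot,\cdot\rangle\) be G\"odel's pairing function on the ordinals, with projections \(\pi_0\) and \(\pi_1\).
Fix an infinite cardinal \(\beta<\Theta\), and let \(\mathcal G\in\HH\) be the set of functions from \(\beta\) to \(\Theta\) with bounded range.
For an ultrafilter \(W\) on \(\beta\) and \(s\in\mathcal G\), let \(\|s\|_W\) be the rank of \(s\) in the order of \(\mathcal G\) modulo \(W\).
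We leave \(\|s\|_W\) undefined unless \(s\) is in the wellfounded part and has rank less than \(\Theta\).

Given an ultrafilter \(U\) on \(\beta\), let \(U_i\) be its pushforward under \(\pi_i\). The \textit{ordinal diagram} \(R(U)\subseteq\Theta\) is the set of all
ordinals \(\langle\|s\|_{U_0},\|s'\|_{U_1}\rangle\) where \(s,s'\in\mathcal G\), both ranks are defined, and
\[\{\zeta<\beta : s(\pi_0(\zeta))\leq s'(\pi_1(\zeta))\}\in U\]
The only features of this definition used in the next lemma are that \(R(U)\) is a subset of \(\Theta\) and that it is uniformly definable in \(\HH\) from \(U\).

\begin{lma}\label{lma:diagram}
The sequence \(\langle R(E_a) : a<j(\beta)\rangle\) is definable over \(\HH\) from a parameter in \(\HH_{\epsilon+2}\).
\end{lma}
\begin{proof}
Fix a surjection \(\varphi : X\to\beta\). The \textit{trace} of an ultrafilter \(U\) on \(\beta\) is
\[\tr_\varphi(U) = \{k\in\EE : \varphi[k[X]]\in U\}\]
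For \(t\subseteq\EE\), let \(\mathcal R_t\) be the collection of the diagrams \(R(U)\) with \(\tr_\varphi(U) = t\), and let
\[S_t = \{\min(R\mathbin{\triangle}R') : R,R'\in\mathcal R_t\text{ and }R\neq R'\}\]
An element of \(\mathcal R_t\) is determined by its intersection with \(S_t\).

Fix \(a<j(\beta)\) and let \(t = \tr_\varphi(E_a)\). We claim that \(\ot(S_t)<\epsilon\).
By Lemma \ref{lma:stable}, there is a nontrivial elementary embedding \(\ell\) of \(\HH\) with \(\ell[\beta]\in\ell(E_a)\).
Since \(\ell(\varphi)[\bar\ell[X]] = \ell[\beta]\), an ultrafilter \(W\) on \(\ell(\beta)\) contains \(\ell[\beta]\) if and only if
\(\bar\ell\in\tr_{\ell(\varphi)}(W)\). Now \(\tr_{\ell(\varphi)}(\ell(E_a)) = \ell(t)\), so \(\bar\ell\in\ell(t)\). It follows that
\textit{every} ultrafilter \(W\) on \(\ell(\beta)\) with \(\tr_{\ell(\varphi)}(W) = \ell(t)\) contains \(\ell[\beta]\).

Let \(W\) be such an ultrafilter, and let \(U = \{A\subseteq\beta : \ell(A)\in W\}\). For \(k\in\EE\),
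\[k\in\tr_\varphi(U)\iff\ell(\varphi)[\ell(k)[X]]\in W\iff\ell(k)\in\ell(t)\iff k\in t\]
Thus \(\tr_{\ell(\varphi)}(\ell(U)) = \ell(t)\), and so \(\ell(U)\) also contains \(\ell[\beta]\).
Any \(Y\subseteq\ell(\beta)\) agrees on \(\ell[\beta]\) with \(\ell(A)\), where \(A = \ell^{-1}[Y]\). Hence
\[Y\in W\iff A\in U\iff Y\in\ell(U)\]
In other words, \(W = \ell(U)\).

By elementarity, each element of \(\ell(S_t)\) is the least point at which the diagrams of two such ultrafilters \(W\) differ.
Both ultrafilters lie in the range of \(\ell\), so \(\ell(S_t)\subseteq\ran(\ell)\).
Let \(\kappa = \crit(\ell)\). If \(\ot(S_t)\geq\kappa\), then \(\ell(S_t)\) has a \(\kappa\)-th element. This element is in the range of \(\ell\), and hence
so is its position \(\kappa\), which is impossible. So \(\ot(S_t)<\kappa<\epsilon\), as claimed.

Now for each \(a<j(\beta)\), let \(t_a = \tr_\varphi(E_a)\), and let \(Z_a\subseteq\epsilon\) be the image of \(R(E_a)\cap S_{t_a}\) under the
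transitive collapse of \(S_{t_a}\). Then \(R(E_a)\) is the unique element of \(\mathcal R_{t_a}\) that yields \(Z_a\) in this way.
So the sequence of diagrams is definable over \(\HH\) from \(\varphi\) and \(\langle(t_a,Z_a) : a<j(\beta)\rangle\).
These belong to \(\HH_{\epsilon+2}\), since \(j(\beta)\), \(\EE\), and \(\epsilon\) are small.
\end{proof}

\begin{thm}\label{thm:generators}
For every \(\beta<\Theta\), there is an ordinal \(\xi<\Theta\) that does not belong to \(j(S)\) for any \(S\subseteq\Theta\) with \(|S|\leq\beta\).
\end{thm}
\begin{proof}
Suppose this fails for \(\beta\), which we may take to be an infinite cardinal. For \(a<j(\beta)\), let
\[Y_a = \{j(s)(a) : s\in\mathcal G\}\]
Then \(j[\Theta]\subseteq Y_a\subseteq\Theta\). Let \(e_a : \Theta\to Y_a\) be the increasing enumeration. The map \(s\mapsto j(s)(a)\) induces an
order isomorphism from \(\mathcal G\) modulo \(E_a\) onto \(Y_a\), and so
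\[e_a(\|s\|_{E_a}) = j(s)(a)\]
Since \(j(s)(0) = j(s(0))\), we have \(e_0 = j\rest\Theta\).

The sets \(Y_a\) cover \(\Theta\). Indeed, if \(\xi<\Theta\), then by assumption \(\xi\in j(S)\) for some \(S\subseteq\Theta\) with \(|S|\leq\beta\).
We may replace \(S\) by \(S\cap(\xi+1)\), which is the range of some \(s\in\mathcal G\). Then \(\xi = j(s)(a)\) for some \(a<j(\beta)\).

For \(a,b<j(\beta)\), the pushforwards of \(E_{\langle a,b\rangle}\) under \(\pi_0\) and \(\pi_1\) are \(E_a\) and \(E_b\). Therefore
\[R(E_{\langle a,b\rangle}) = \{\langle\mu,\mu'\rangle : e_a(\mu)\leq e_b(\mu')\}\]
Order \(j(\beta)\times\Theta\) by setting \((a,\mu)\preceq(b,\mu')\) if \(\langle\mu,\mu'\rangle\in R(E_{\langle a,b\rangle})\).
This is a prewellorder, and since the \(Y_a\) cover \(\Theta\), the rank of \((a,\mu)\) is exactly \(e_a(\mu)\). In particular, the rank of \((0,\mu)\) is \(j(\mu)\).
By Lemma \ref{lma:diagram}, \(j\rest\Theta\) is definable over \(\HH\) from a parameter in \(\HH_{\epsilon+2}\). This contradicts Theorem \ref{thm:undefinable}.
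\end{proof}

\begin{cor}\label{cor:limit}
\(\theta_{\epsilon+2}\) is a limit cardinal.
\end{cor}
\begin{proof}
If \(\Theta = \beta^+\), then each \(\xi<\Theta\) belongs to \(j(\xi+1)\), and \(|\xi+1|\leq\beta\). This contradicts Theorem \ref{thm:generators}.
\end{proof}

\section{The odd levels}\label{section:odd}
Under the Axiom of Determinacy, one proves \(\theta_{\omega+3} = \theta_{\omega+2}^+\) by stratifying the sets of reals according to their Wadge rank
\cite[\S2]{Continuum}. We have no analog of Wadge's lemma, so our stratification will depend on the function whose range is to be bounded.
That function need not be fixed by \(j\). We deal with this by using \(f\) to define the layers and \(j(f)\) to evaluate them.

\begin{thm}\label{thm:odd}
\(\theta_{\epsilon+3} = \theta_{\epsilon+2}^+\).
\end{thm}
\begin{proof}
The cardinal \(\theta_{\epsilon+3}\) exceeds \(\Theta\), since \(\Theta\leq^* P(X)\). So it suffices to show that if \(f\) is a surjection from
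\(P(X)\) onto an ordinal \(\nu\), then \(|\nu|\leq\Theta\). Note that \(f\in\HH\). Let \(f_1 = j(f)\) and \(f_2 = j(f_1)\), so that \(f_1\) maps \(P(X)\) onto \(j(\nu)\).

For a function \(g\) from \(P(X)\) to the ordinals and a set \(B\subseteq X\), let
\[S_g(B) = \{g(k^{-1}[B]) : k\in\EE\}\]
This set is small, so its ordertype is less than \(\Theta\). For \(\alpha<\Theta\), let
\[T_\alpha = \{f_1(B) : B\subseteq X\text{ and }\ot(S_f(B))\leq\alpha\}\]
Then \(j(\nu) = \bigcup_{\alpha<\Theta}T_\alpha\).

We claim that \(\ot(T_\alpha)<\Theta\) for each \(\alpha<\Theta\). By elementarity,
\[j(T_\alpha) = \{f_2(B) : B\subseteq X\text{ and }\ot(S_{f_1}(B))\leq j(\alpha)\}\]
On the other hand, for any \(B\subseteq X\),
\[j(S_{f_1}(B)) = \{f_2(k^{-1}[j(B)]) : k\in\EE\}\]
Taking \(k = \bar j\) and applying \eqref{eq:pullback}, we see that \(f_2(B)\in j(S_{f_1}(B))\).
So every element of \(j(T_\alpha)\) belongs to \(j(S)\) for some set of ordinals \(S\in\HH\) of ordertype at most \(j(\alpha)\).

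Suppose there were an increasing function \(e : \Theta\to T_\alpha\). Given \(\xi<\Theta\), the ordinal \(j(e)(\xi)\) belongs to \(j(T_\alpha)\), and hence to
\(j(S)\) for some \(S\) as above. Then \(\xi\in j(e^{-1}[S])\), where \(e^{-1}[S]\) is a subset of \(\Theta\) of ordertype at most \(j(\alpha)\).
As \(j(\alpha)<\Theta\), this contradicts Theorem \ref{thm:generators}, and the claim follows.

Send each \(\xi<j(\nu)\) to the pair consisting of the least \(\alpha\) with \(\xi\in T_\alpha\) and the position of \(\xi\) in \(T_\alpha\).
This is an injection from \(j(\nu)\) into \(\Theta\times\Theta\). Since \(\nu\leq j(\nu)\), we conclude that \(|\nu|\leq\Theta\).
\end{proof}

\section{Embeddings of \(V_{\lambda+2}\)}\label{section:forcing}
We now drop the conventions of Section \ref{section:background} and prove Theorem \ref{thm:optimal}.
The forcing is the parallel Prikry forcing of Apter and Koepke \cite{ApterKoepke}, with one change.
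Their Prikry sequences are indexed by an ordinal. Ours are indexed by the rationals and are assigned ordinal labels generically.
The labels will be invisible in \(V_{\lambda+2}\), and this is what allows the embedding to survive.

Assume \(\textnormal{ZFC}+I_0\), witnessed at \(\lambda\). Let \(X = V_{\lambda+1}\) and \(\delta = \lambda^+\).
By Schlutzenberg's theorem \cite{Schlutzenberg}, there is an inner model \(W\supseteq L(X)\) of \(\textnormal{ZF}+\lambda\textnormal{-DC}\) that has the
same \(V_{\lambda+2}\) as \(L(X)\) and contains a nontrivial elementary \(j : V_{\lambda+2}^W\to V_{\lambda+2}^W\).
By results of Woodin \cite{SEM2} (see also \cite{Dimonte}), the following hold in \(L(X)\), and hence in \(W\):
\begin{itemize}
\item \(|V_\lambda| = \lambda\), the cardinal \(\delta\) is regular, and \(P(\delta)\leq^* X\).
\item The restriction of the closed unbounded filter on \(\delta\) to some stationary set of ordinals of cofinality \(\omega\) is a
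\(\delta\)-complete ultrafilter \(U_0\).
\end{itemize}
From now on \(W\) is the ground model. Let \(\Theta = \theta_{\lambda+2}^W\) and \(H = \HH_{\lambda+2}^W\), and extend \(j\) to \(H\).
Note that every subset of \(P(\delta)\) in \(W\) belongs to \(H\). Let \(C = \{\alpha<\delta : j(\alpha) = \alpha\}\).

\begin{lma}
There is a normal \(\delta\)-complete ultrafilter \(U\) on \(\delta\) such that \(j(U) = U\) and \(C\in U\).
\end{lma}
\begin{proof}
The set \(C\) is \(\omega\)-closed and unbounded, so it belongs to both \(U_0\) and \(j(U_0)\). Since \(j(A)\cap C = A\cap C\) for all \(A\subseteq\delta\),
it follows that \(j(U_0) = U_0\). By DC, there is a function \(h : \delta\to\delta\) that is least modulo \(U_0\) among the functions not constant on any set in \(U_0\).
The pushforward \(U = h_*(U_0)\) is normal. By elementarity, \(j(h) = h\) modulo \(U_0\), so \(j(U) = U\). For \(U_0\)-almost every \(\alpha\), we have
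\(j(h(\alpha)) = j(h)(\alpha) = h(\alpha)\), so \(C\in U\).
\end{proof}

A \textit{stem} is a function \(s\) from a finite set of rationals to the finite subsets of \(\delta\).
Suppose \(\dom(s) = \{q_0<\dots<q_{m-1}\}\) and \(n\leq\omega\). An \textit{\(n\)-block extension of \(s\) from \(A\)} is a function \(t\) on \(\dom(s)\) of the form
\[t(q_i) = s(q_i)\cup\{\alpha_{rm+i} : r<n\}\]
where \(\alpha_0<\alpha_1<\cdots\) belong to \(A\).

Let \(\PP\) consist of the pairs \(p = (s,A)\) where \(s\) is a stem, \(A\in U\), and \(\min A\) is above every ordinal occurring in \(s\).
We write \(\dom(p)\) for \(\dom(s)\). Set \((t,B)\leq(s,A)\) if
\begin{itemize}
\item \(B\subseteq A\) and \(\dom(s)\subseteq\dom(t)\);
\item \(t\rest\dom(s)\) is an \(n\)-block extension of \(s\) from \(A\) for some \(n<\omega\);
\item \(t(q)\subseteq A\) for all \(q\in\dom(t)\setminus\dom(s)\).
\end{itemize}
Then \(\PP\leq^* X\), \(\PP\in H\), and \(j(\PP) = \PP\).

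Let \(\nu = (\Theta^+)^W\), and let \(\mathbb D\) be the set of finite partial functions from \(\QQ\) to \(\nu\).
Force over \(W\) with \(\PP\times\mathbb D\) to obtain a filter \(G\subseteq\PP\) containing \((\emptyset,C)\) and a surjection \(c : \QQ\to\nu\).
For \(q\in\QQ\), let \(G_q\) be the union of the sets \(s(q)\) for \((s,A)\in G\). These are infinite, pairwise almost disjoint subsets of \(C\).
So we can define a function \(f\) from a subset of \(P(\delta)\) onto \(\nu\) by
\[f(Y) = c(q)\quad\text{whenever }Y\mathbin{\triangle}G_q\text{ is finite}\]
Let \(N\) be the class of sets hereditarily definable in \((W[G][c],\in,W)\) from parameters in \(W\cup\dom(f)\cup\{f\}\).
By the usual argument for HOD, \(N\) is a model of ZF. It contains \(W\) and \(f\).

Let \(F\subseteq\QQ\) be finite and nonempty. A statement of the forcing language, with a predicate for \(W\), has \textit{support \(F\)} if its
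parameters are check names, the canonical name for \(f\), and the canonical names for \(G_q\) with \(q\in F\).
Each element of \(N\) is defined by statements with a common finite support.
For \(A\in U\), let \(A^\circ\) be the set of elements of \(A\) that are limit points of \(A\). Then \(A^\circ\in U\) by normality.

\begin{lma}\label{lma:restrict}
Suppose \(\sigma\) has support \(F\) and is forced by \(((s,A),d)\), where \(F\subseteq\dom(s)\cap\dom(d)\).
Then \(\sigma\) is forced by \(((s\rest F,A^\circ),d\rest F)\).
\end{lma}
\begin{proof}
Suppose instead that some \(((s',A'),d')\) below the latter condition forces \(\neg\sigma\).
An order automorphism of \(\QQ\) acts on \(\PP\times\mathbb D\), permuting the names for the \(G_q\) and preserving the interpretation of the name for \(f\).
Applying one that fixes \(F\) pointwise, we may assume \(\dom(d)\cap\dom(d') = F\). Then \(d\cup d'\in\mathbb D\).

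The stem \(s'\rest F\) is an \(n\)-block extension of \(s\rest F\) from \(A^\circ\) for some \(n\). Since every element of \(A^\circ\) is a limit point of \(A\),
we can fill in the other coordinates to obtain an \(n\)-block extension \(t\) of \(s\) from \(A\) with \(t\rest F = s'\rest F\).
Let \(t' = s'\). Extend \(t\) and \(t'\) to a common domain by assigning the empty set to the new coordinates, and let \(B\) be a final segment of \(A'\)
lying above both stems. Then \(((t,B),d\cup d')\) forces \(\sigma\) and \(((t',B),d\cup d')\) forces \(\neg\sigma\).

However, replacing the initial segment \(t(q)\) by \(t'(q)\) in each coordinate \(q\in\dom(t)\) gives an isomorphism from \(\PP\) below \((t,B)\) onto \(\PP\) below \((t',B)\).
This isomorphism changes each \(G_q\) by a finite set and leaves \(G_q\) unchanged for \(q\in F\). So it preserves \(f\) and the truth value of \(\sigma\), a contradiction.
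\end{proof}

\begin{lma}\label{lma:same}
\(V_{\lambda+1}^N = X\).
\end{lma}
\begin{proof}
We first prove the Prikry property. Suppose \(\sigma\) has support \(F\) and \(((s,A),d)\) is a condition with \(\dom(s) = \dom(d) = F\).
We claim that \(((s,B),d)\) decides \(\sigma\) for some \(B\subseteq A\) in \(U\).

Call a finite block extension \(t\) of \(s\) from \(A\) \textit{positive} if some condition \(((t,B),d)\) forces \(\sigma\), and \textit{negative} if
some such condition forces \(\neg\sigma\). No \(t\) is both. By Rowbottom's theorem, there is a set \(B\subseteq A\) in \(U\) such that for each \(n\), the \(n\)-block extensions
of \(s\) from \(B\) are all positive, all negative, or all neither. (The usual proof of that theorem produces the homogeneous set canonically, so it is valid in ZF.)
If \(((s,B),d)\) does not decide \(\sigma\), then by Lemma \ref{lma:restrict}, \(s\) has both a positive and a negative extension from \(B\).
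Each of these stays positive or negative when we add blocks from the intersection of \(B\) with its witnessing set. So we can arrange that they have the same length, contrary to the choice of \(B\).
This proves the claim.

Now suppose \(x\in N\) is a subset of \(V_\lambda^W\), defined by statements \(\sigma(\check a)\) for \(a\in V_\lambda^W\) with a common support.
Any condition extends to one of the form \(((s,A),d)\) where \(\dom(s) = \dom(d)\) is a support for these statements.
By the claim, \(\lambda\)-DC, and the \(\delta\)-completeness of \(U\), there is a single \(B\subseteq A\) in \(U\) such that \(((s,B),d)\) decides all of them.
By genericity, \(x\in W\). The lemma follows by induction on rank.
\end{proof}

Let \(g = \langle g_q : q\in F\rangle\) be a tuple of subsets of \(\delta\). A condition \((s,A)\in\PP\) \textit{fits} \(g\) if \(\dom(s) = F\) and
\(g\) is an \(\omega\)-block extension of \(s\) from \(A\). If two conditions fit \(g\), then one of their stems is a finite block extension of the other,
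and the conditions are compatible. For \(\tau\subseteq Y\times\PP\), let
\[\tau[g] = \{a\in Y : (a,p)\in\tau\text{ for some }p\text{ that fits }g\}\]
We write \(G_F\) for \(\langle G_q : q\in F\rangle\).

\begin{lma}\label{lma:names}
Suppose \(Y\in W\), \(x\subseteq Y\), and \(x\in N\). Then \(x = \tau[G_F]\) for some finite \(F\) and some \(\tau\subseteq Y\times\PP\) in \(W\).
\end{lma}
\begin{proof}
Suppose \(x\) is defined by statements \(\sigma(\check a)\) with support \(F\). Let \(\tau\) be the set of pairs \((a,p)\) such that \(\dom(p) = F\) and
\((p,c\rest F)\) forces \(\sigma(\check a)\). Then \(\tau\in W\).

Fix \(a\in Y\). By Lemma \ref{lma:restrict}, there are densely many conditions \(((s,A),d)\) with \(F\subseteq\dom(s)\cap\dom(d)\) that
decide \(\sigma(\check a)\) in the same way as \(((s\rest F,A),d\rest F)\) does: take a condition deciding \(\sigma(\check a)\), and replace its measure one set \(A\) by \(A^\circ\).
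Taking such a condition in the generic filter, we obtain a condition \(p = (s\rest F,A)\) that fits \(G_F\) and such that \((p,c\rest F)\) decides \(\sigma(\check a)\) correctly.
Every other condition that fits \(G_F\) is compatible with \(p\). So \(a\in x\) if and only if \(a\in\tau[G_F]\).
\end{proof}

\begin{lma}\label{lma:lift}
In \(N\), there is a nontrivial elementary embedding from \(V_{\lambda+2}\) to itself.
\end{lma}
\begin{proof}
If \(p = (s,A)\leq(\emptyset,C)\), then \(j(s) = s\) and \(A\subseteq j(A)\), and so \(p\leq j(p)\). It follows that \(j[G]\subseteq G\).

Let \(H[G]\) be the set of interpretations of \(\PP\)-names in \(H\). The restriction of the atomic forcing relation to the names in a transitive element of \(H\)
is a subset of an element of \(H\), so it belongs to \(H\). Hence the forcing relation for each formula is definable over \(H\), and the usual truth lemma holds for
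\((H[G],\in,H)\). So \(j\) lifts to an elementary embedding \(j^*\) of this structure into itself, given by \(j^*(\dot x_G) = j(\dot x)_G\), and \(j^*(G) = G\).

By Lemmas \ref{lma:same} and \ref{lma:names}, \(V_{\lambda+2}^N\) consists exactly of the sets \(\tau[G_F]\) where \(F\) is finite and \(\tau\in H\) is a subset of \(X\times\PP\).
Each of these has a name in \(H\). Thus \(V_{\lambda+2}^N\) is a subclass of \(H[G]\) definable from \(G\), \(X\), and \(\PP\), all of which are fixed by \(j^*\).
Therefore \(k = j^*\rest V_{\lambda+2}^N\) is an elementary embedding of \(V_{\lambda+2}^N\) into itself. It is nontrivial because it extends \(j\rest X\).

It remains to check that \(k\in N\). Each \(G_q\) is fixed by \(j^*\), and hence so is each \(Y\in\dom(f)\) with \(Y\subseteq C\).
If \(g\) is a finite tuple of such sets \(Y\), indexed by rationals, then \(j^*(\tau[g]) = j(\tau)[g]\). The tuples \(G_F\) are among these.
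So \(k\) is the set of all pairs \((\tau[g],j(\tau)[g])\), where \(\tau\in H\) is a subset of \(X\times\PP\) and \(g\) is such a tuple.
This defines \(k\) from \(f\) and parameters in \(W\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Suppose \(u\in N\) is a surjection from a set \(Y\in W\) onto an ordinal \(\mu\). By Lemma \ref{lma:names}, \(u = \tau[G_F]\) for some
\(\tau\subseteq(Y\times\mu)\times\PP\) in \(W\). Send \((y,p)\) to \(\alpha\) if \(\alpha\) is the unique ordinal with \(((y,\alpha),p)\in\tau\).
This partial function belongs to \(W\), and it maps onto \(\mu\), as one sees by considering conditions that fit \(G_F\). So \(\mu\leq^* Y\times X\) in \(W\).

Taking \(Y = X\), we get \(\theta_{\lambda+2}^N = \Theta\). Taking \(Y = \Theta\), we get \((\Theta^+)^N = \nu\): in \(W\), an ordinal that is an image of
\(\Theta\times X\) is the union of a \(\Theta\)-sequence of sets of ordertype less than \(\Theta\), and so has cardinality at most \(\Theta\).
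By Lemma \ref{lma:same}, \((\lambda^+)^N = \delta<\Theta\). Thus \(f\) witnesses that \(\theta_{\lambda+2}^+\leq^* P(\lambda^+)\) in \(N\), and
Lemma \ref{lma:lift} supplies the embedding. The last sentence of the theorem follows because \(P(\lambda^+)\leq^* V_{\lambda+2}\).
\end{proof}

\section{Questions}
What remains of Goldberg's conjecture is the following.

\begin{qst}
If \(\epsilon\) is even and there is a nontrivial elementary embedding from \(V_{\epsilon+3}\) to itself, must \(\theta_{\epsilon+2}\) be a strong limit cardinal?
\end{qst}

By Theorem \ref{thm:undefinable}, it would be enough to prove Lemma \ref{lma:diagram} for the derived ultrafilters themselves,
in place of their ordinal diagrams, even allowing further parameters from the range of \(j\).

Theorem \ref{thm:optimal} does not address the first clause of our main theorem.

\begin{qst}
Does a nontrivial elementary embedding from \(V_{\lambda+2}\) to itself imply that \(\theta_{\lambda+2}\) is a limit cardinal?
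\end{qst}

Finally, the layers in the proof of Theorem \ref{thm:odd} depend on the function \(f\). Under determinacy, a single hierarchy serves for all functions.

\begin{qst}
Suppose there is a rank Berkeley cardinal. For sufficiently large even \(\epsilon\), is \(V_{\epsilon+2}\) the union of a wellordered family of surjective images of \(V_{\epsilon+1}\)?
\end{qst}

\end{document}
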